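\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}
\newcommand{\jb}{{\boldsymbol j}}\newcommand{\ub}{{\boldsymbol u}}
\newcommand{\M}{\mathcal M}\newcommand{\I}{\mathcal I}
\newcommand{\Nc}{\mathcal N}\newcommand{\Lc}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}.}

\title[Regularity and stability time for NLW]{How much regularity does the long time stability of NLW on the $d$-dimensional torus require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

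\begin{document}

\begin{abstract}
Bernier, Faou and Gr\'ebert proved that, for almost every mass, solutions of the nonlinear wave equation on $\T^d$ with data of size $\eps$ in $H^{s_*}$ stay small in $H^s$ up to time $\eps^{-r}$, with $s_*=\mathcal O(r^5s^5)$. We lower this to $s_*=\mathcal O(r(r+s))$, and we prove that no finite $s_*$ works for all $r$. For $d\ge2$, the nonlinearity $u^3+u^4$ and every transcendental mass, data of size $\eps$ in $H^{s_*}$ can reach size one in a fixed space $H^{s_0}$ before time $\eps^{-17s_*}$, however large $s_*$ is. With a generic convolution potential the upper and lower bounds match: for $s\ge s_0$, the optimal $s_*$ is of order $\max(r,s)$. The stability results follow from an abstract theorem with a loss of derivatives of optimal order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study small solutions of
\begin{equation}\tag{NLW}\label{nlw}
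u_{tt}-\Delta u+mu+f(u)=0,\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $d\ge2$, $m>0$, $f\in\mathcal C^\infty(\R,\R)$ and $f(0)=f'(0)=0$. Let $\Lambda^2=-\Delta+m$ and $\ub=(u,u_t)$. We equip $H^s\times H^{s-1}$ with the norm
$$\|\ub\|_s^2=\|\Lambda u\|_{H^{s-1}}^2+\|u_t\|_{H^{s-1}}^2,$$
which the linear flow preserves. Given an integer $r\ge2$ and $s>d/2$, we ask for which $s_*$ one has, for all small enough $\eps$,
\begin{equation}\label{stab}
\|\ub(0)\|_{s_*}\le\eps\quad\Longrightarrow\quad\|\ub(t)\|_s\le2\eps\quad\text{for }|t|\le\eps^{-r}.
\end{equation}

On the circle one may take $s_*=s$ for almost every $m$, once $s$ is large with respect to $r$ \cite{BG06}. The recent quantitative version \cite{FM} requires $s\gtrsim r^5$. In higher dimension the differences of frequencies are dense, and only a weak non resonance condition holds. Bernier, Faou and Gr\'ebert \cite{BFG} showed that it still gives \eqref{stab} for almost every $m$, with $s_*=\mathcal O(r^5s^5)$, a bound they did not expect to be optimal. Their theorem has been extended to compact manifolds, without boundary \cite{BBGI} and with boundary \cite{SLD}. In all these works $s_*$ tends to infinity with $r$. Our first result reduces it.

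\begin{theorem}\label{thm-mass}
There is a constant $C_d$ such that, for almost every $m>0$, \eqref{stab} holds with $s_*=C_d\,r(r+s)$. If $s\ge C_dr^5$, it holds with $s_*=s$.
\end{theorem}

In particular, for large $s$, data of size $\eps$ in $H^s$ have a lifespan at least $\eps^{-c\sqrt s}$. One would like $s_*$ not to depend on $r$ at all. This is false, whatever loss of derivatives is allowed.

\begin{theorem}\label{thm-inst}
There is an absolute constant $s_0$ with the following property. Let $m$ be transcendental, $f''(0)=0$ and $f'''(0)f''''(0)\ne0$. For every $s_*\ge s_0$ and every small enough $\eps$, \eqref{nlw} has a smooth solution such that
$$\|\ub(0)\|_{s_*}\le\eps\qquad\text{and}\qquad\|\ub(T)\|_{s_0}\ge1\quad\text{for some }0<T\le\eps^{-17s_*}.$$
\end{theorem}

The two bounds meet when the linear part has more parameters. Fix $\mathsf p\ge1$, and replace $\Lambda^2$ in the equation and in the norm by $-\Delta+m+V\star$, where
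\begin{equation}\label{V}
V\star e^{ia\cdot x}=V_{|a|^2}e^{ia\cdot x},\qquad V_n=X_n(1+n)^{-\mathsf p},
\end{equation}
and the $X_n$ are independent and uniform in $[0,1]$.

\begin{theorem}\label{thm-V}
There is $C=C(d,\mathsf p)$ such that, for every $m>0$ and almost every $V$, \eqref{stab} holds with $s_*=\max(s,Cr)$. For every irrational $m$ and almost every $V$, the conclusion of Theorem \ref{thm-inst} holds for the same nonlinearities. In that case, for $s\ge s_0$, the optimal index satisfies
$$\max(s,r/17)\le s_*\le\max(s,Cr).$$
\end{theorem}

For $V=0$ and fixed $s\ge s_0$, we do not close the gap between $r$ and $r^2$. It comes only from small divisors: condition (N1) below, with exponents independent of the number of frequencies, would close it. Also, Theorem \ref{thm-inst} gives growth of the norm, not blow-up.

The stability results follow from the abstract Theorem \ref{main}, which improves the main theorem of \cite{BFG} under the same non resonance assumption. We remove all monomials whose divisor exceeds a threshold, as in \cite{BeG}. We then replace the commutator estimates of \cite{BFG} by a weight that is almost constant along the remaining interactions. We measure small divisors by a product of indices. This idea is due to Bourgain \cite{Bou05}, and it gave times $\eps^{-cs}$ for NLS on the circle in \cite{BMP}. A separate exponent for the two largest indices appears in \cite{Del09}. Weights that are constant on clusters are used in \cite{BFM} for superlinear frequencies. Our clusters come from a quadratic condition related to those of \cite{BouG,BB}, by a geometric argument in the spirit of \cite{Nek}.

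Stability times on the circle have been shown to be sharp within a class of Hamiltonians, by constructing an unstable member of the class \cite{YL}. In Theorem \ref{thm-inst} the equation is given, so the mechanism has to be built from the data. A finite set of standing waves couples a ring of intermediate modes. The frequencies of the ring depend on one phase, which we can make drift extremely slowly. The ring then produces a travelling wave whose speed creeps up to $1$, and this wave carries a much smaller one to high frequencies. The last effect is known in physics as autoresonant ladder climbing \cite{MFZ}.

\section{Abstract statement}

\subsection{Hamiltonian formalism}
We follow \cite{BFG}. The space $\ell^2_\sigma$ has the norm $\|\xi\|_\sigma^2=\sum_{a\in\Z^d}\jp a^{2\sigma}|\xi_a|^2$, where $\jp a^2=1+|a|^2$. A real Hamiltonian $H$ generates the system $\dot\xi=X_H(\xi)=-i\partial_{\bar\xi}H$.

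A multi-index of length $q$ is $\jb=(\delta_i,a_i)_{i\le q}\in(\{\pm1\}\times\Z^d)^q$. We always order it so that $|a_1|\ge|a_2|\ge\cdots$. The monomial $\xi_\jb$ has the factor $\xi_{a_i}$ if $\delta_i=1$, and $\bar\xi_{a_i}$ otherwise. We set
$$\M(\jb)=\sum\delta_ia_i,\quad\Omega(\jb)=\sum\delta_i\om_{a_i},\quad\Pi(\jb)=\prod_{i\ge1}\jp{a_i},\quad h(\jb)=\prod_{i\ge3}\jp{a_i}.$$
We call $\jb$ \emph{paired} if $\sum_{|a_i|^2=n}\delta_i=0$ for all $n$. If the momentum $\M(\jb)$ vanishes, then $\jp{a_1}\le q\jp{a_2}$. Over multi-indices of bounded length,
\begin{equation}\label{count}
\sum\Pi(\jb)^{-d-1}<\infty,\qquad\text{so that}\qquad\#\{\Pi(\jb)\le K\}\lesssim K^{d+1}.
\end{equation}
Implicit constants never depend on $\eps$.

\begin{hypothesis}\label{hyp}
We have $H=\sum\om_a|\xi_a|^2+P$ with $\om_a\in\R$. For some $\sigma>d/2$, $P$ and $X_P$ are smooth near $0$ in $\ell^2_\sigma$. The Taylor series of $P$ is $\sum_{q\ge3}P_q$, where $P_q$ is a combination, with bounded coefficients, of monomials of length $q$ and zero momentum.
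\end{hypothesis}

\subsection{Non resonance conditions}
Fix $k\ge3$. Let $\mathcal S_K$ be the set of pairs $(\Omega(\jb),\M(\jb))$ with $\jb$ of length at most $k$ and $\Pi(\jb)\le K$. Take pairs $(\Omega_l,M_l)$, $1\le l\le p$, in a set $\mathcal S\subset\R\times\Z^d$, with the $M_l$ linearly independent. There is a unique $v$ in the span of the $M_l$ with $v\cdot M_l=\Omega_l$ for all $l$. We call it a \emph{velocity} of $\mathcal S$. We use two conditions, with exponents $\tau,\nu,\tau'\ge1$.
\begin{itemize}
\item[(N1)] Every unpaired $\jb$ of zero momentum and length between $3$ and $k$ satisfies $|\Omega(\jb)|\gtrsim h(\jb)^{-\tau}\jp{a_2}^{-\nu}$. If $\delta_1=\delta_2$, it satisfies $|\Omega(\jb)|\gtrsim h(\jb)^{-\tau}$.
\item[(N2)] We have $\om_a=|a|+\mathcal O(\jp a^{-1})$, and for all $K\ge1$ every velocity of $\mathcal S_K$ satisfies $|1-|v|^2|\gtrsim K^{-\tau'}$.
\end{itemize}
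Conditions (H1)--(H3) of \cite{BFG}, with a nondecreasing exponent $\alpha(\cdot)$, imply (N1) with $\tau=\nu=\alpha(k)$.

\subsection{Statement}
For $B\subset\Z^d$ let $J_B=\sum_{a\in B}|\xi_a|^2$ and $\jp B=\min_{a\in B}\jp a$. A \emph{sphere} is a set $\{|a|^2=n\}$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and {\rm(N1)} with $k=2r+1$. The following holds for $\eps$ small enough and $|t|\le\eps^{-r}$.
\begin{itemize}
\item[(i)] Let $\sigma_*\ge12r(\tau+\nu+\nu\sigma)$ and $L=\eps^{-1/(6\nu)}$. If $\|\xi(0)\|_{\sigma_*}\le\eps$, the solution exists in $\ell^2_\sigma$ and
$$\sum_{\text{spheres},\ \jp B\le L}\jp B^{2\sigma_*}|J_B(t)-J_B(0)|\lesssim\eps^{5/2},\qquad\|1_{\jp a>L}\,\xi(t)\|_\sigma\le2\eps^{r+1}.$$
\item[(ii)] Assume also {\rm(N2)} and $\sigma\ge C_d\,r(\tau+\nu\tau')$. If $\|\xi(0)\|_\sigma\le\eps$, the solution exists in $\ell^2_\sigma$ and
$$\sum_B\jp B^{2\sigma}|J_B(t)-J_B(0)|\lesssim\eps^{5/2}.$$
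Here $B$ runs over a partition of $\Z^d$ that depends on $\eps$. The blocks are spheres up to a radius that tends to infinity as $\eps\to0$, and $\jp a=(1+o(1))\jp B$ for $a\in B$, uniformly in $B$.
\end{itemize}
In both cases $\|\xi(t)\|_\sigma\le2\eps$.
\end{theorem}

Under (H1)--(H3), part (i) needs $\sigma_*$ of order $r\sigma\,\alpha(2r+1)$, whereas \cite{BFG} needs order $(r\sigma)^2\alpha(3r(\sigma+1))$. The factor $r\sigma$ cannot be improved.

\begin{proposition}\label{opt}
There is a cubic Hamiltonian that satisfies Hypothesis \ref{hyp} and {\rm(N1)} for all $k$, with $\tau,\nu$ depending only on $d$, and has the following property. If $r\ge4$, $\sigma\ge2$ and $\sigma_*<(r-1)\sigma-1$, then for small $\eps$ some solution has $\|\xi(0)\|_{\sigma_*}\le\eps$ and $\|\xi(\eps^{-r})\|_\sigma>2\eps$.
\end{proposition}

\section{Application to NLW on $\T^d$}\label{appl}

Let $\om_a^2=|a|^2+m+V_{|a|^2}$, and let $\xi_a$ be the Fourier coefficients of $(\Lambda^{1/2}u+i\Lambda^{-1/2}u_t)/\sqrt2$. Hypothesis \ref{hyp} holds for every $\sigma>d/2$, with
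\begin{equation}\label{P}
P=\frac1{(2\pi)^d}\int_{\T^d}F\Big(\sum_a\frac{\xi_ae^{ia\cdot x}+\bar\xi_ae^{-ia\cdot x}}{\sqrt{2\om_a}}\Big)dx,\qquad F(u)=\int_0^uf.
\end{equation}
Moreover $\|\ub\|_s^2=2\sum\om_a\jp a^{2s-2}|\xi_a|^2$. This weight is constant on spheres, and constant up to a factor $1+o(1)$ on the blocks of (ii). We apply Theorem \ref{main} with $r+1$ in place of $r$, to absorb the equivalence of norms. We take $(\sigma,\sigma_*)=(s,s_*-\frac12)$ in (i), and $\sigma=s-\frac12$ in (ii). In both cases $\|\ub(t)\|_s^2=\|\ub(0)\|_s^2+o(\eps^2)$. As the norm increases with $s$, Theorem \ref{thm-mass} and the first part of Theorem \ref{thm-V} follow from the next result.

\begin{proposition}\label{NR}
If $V=0$, then for almost every $m$, {\rm(N1)} and {\rm(N2)} hold for all $k$, with $\nu=C_d$, $\tau=C_dk$ and $\tau'=C_dk^4$. For every $m$ and almost every $V$, they hold for all $k$, with exponents that depend only on $d$ and $\mathsf p$.
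\end{proposition}

\begin{proof}
If $\delta_1=\delta_2$, then $|\Omega|\ge1$ unless $\jp{a_2}\lesssim h$. So it is enough to prove the first bound in (N1), and then to replace $\tau$ by $\tau+\nu$.

By \eqref{count}, the velocities of $\mathcal S_K$ are indexed by $\mathcal O(K^{d(d+1)})$ tuples of multi-indices. Each is a sum $v=\sum v_n\sqrt{n+m+V_n}$ of at most $dk$ terms, with $1+n\le K^2$. The coefficients satisfy $\Delta v_n\in\Z^d$, where $\Delta\lesssim K^{2d}$ is the Gram determinant of the $M_l$. We put $G=|v|^2-1$, and we may assume that some $v_n\ne0$.

\step{The potential as a parameter}
We have $\partial\om_a/\partial X_{|a|^2}\gtrsim\jp a^{-2\mathsf p-1}$. Hence, for $\jb$ unpaired, $\mathbb P(|\Omega|<t)\lesssim t\,\Pi^{2\mathsf p+1}$. By \eqref{count}, almost surely $|\Omega|\gtrsim\Pi^{-2\mathsf p-d-2}$. This gives (N1), since $\Pi\lesssim h\jp{a_2}^2$.

As a function of a frequency with $v_n\neq0$, $G$ is a quadratic polynomial with leading coefficient at least $\Delta^{-2}$. So $\mathbb P(|G|<t)\lesssim K^{2\mathsf p+1+2d}\sqrt t$. Summing over the tuples and over dyadic $K$ gives (N2).

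\step{The mass as a parameter: {\rm(N1)}}
Let $m$ vary in a compact interval of $(0,\infty)$. For $l\ge1$ we use the classical estimate
\begin{equation}\label{sub}
\operatorname{meas}\{|g|<t,\ |g^{(l)}|\ge A\}\lesssim(t/A)^{1/l}.
\end{equation}
It applies because our functions $g$ are semi-algebraic of bounded complexity, so that $\{|g^{(l)}|\ge A\}$ has boundedly many components.

For $\jb$ unpaired, of any momentum, write $\Omega=\sum c_i\sqrt{m+n_i}$ with $n_1<n_2<\cdots$ and $c_i\in\Z\setminus\{0\}$. Put $y_i=(m+n_i)^{-1}$. Up to a nonzero constant, $\Omega^{(j+l)}=\sum c_iy_i^{j-1/2}y_i^l$. We combine these derivatives with the coefficients of $\prod_{i\ge2}(y-y_i)$ and use $y_1-y_i\ge y_i^2$. This gives
$$\max_{0\le l<k}|\Omega^{(j+l)}|\gtrsim\Pi^{-2k-6},\qquad0\le j\le k+1.$$
Let $\tau_0=(d+5)k$. By \eqref{sub} and \eqref{count}, outside a set of measure $\mathcal O(\gamma^{1/k})$ all unpaired $\jb$ satisfy
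\begin{equation}\label{der}
|\Omega^{(j)}|\ge\gamma\Pi^{-\tau_0},\qquad0\le j\le k+1.
\end{equation}

Fix $\gamma$ and restrict to these masses. Let $\jb$ be as in (N1), let $\lambda=\jp{a_2}$, and let $\jb'$ be $\jb$ without its two largest indices. If $\jb'$ is paired, then $|\Omega|\gtrsim1/\lambda$. If $\lambda\le\lambda_0h^{d+5}$, with $\lambda_0$ a large constant, then \eqref{der} gives $|\Omega|\gtrsim h^{-C_dk}$.

Otherwise let $j\ge1$ be minimal with $\lambda^j\ge h^{\tau_0}$. Then $j\le k$ and $\lambda^{j+1}\le\lambda^2h^{\tau_0}$. The two largest frequencies contribute $\mathcal O(\lambda^{-2j-1})$ to $\Omega^{(j+1)}$. So \eqref{der}, applied to $\jb'$, gives $|\Omega^{(j+1)}|\ge\frac\gamma2h^{-\tau_0}$. By \eqref{sub}, outside a set of measure $\mathcal O(\lambda^{-3d-3})=\mathcal O(\Pi^{-d-1})$,
$$|\Omega|\ge h^{-\tau_0}\lambda^{-(3d+3)(j+1)}\ge h^{-(3d+4)\tau_0}\lambda^{-6d-6}.$$
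By the Borel--Cantelli lemma, this fails for finitely many $\jb$ only, almost everywhere, and \eqref{der} covers these. Letting $\gamma\to0$ proves (N1).

\step{The mass as a parameter: {\rm(N2)}}
The function $G$ is a combination of $N\le(dk)^2$ linearly independent functions: $1$, $m$, and the $\sqrt q$ with $q=(m+n)(m+n')$, $n<n'$. The coefficient of $m$ is $\sum|v_n|^2\ge\Delta^{-2}$. Each derivative of $\sqrt q$ of order less than $N$ equals $\sqrt q\,(2q)^{-N}$ times an integer polynomial of degree at most $2N$. So the Wronskian $W$ of the $N$ functions satisfies $|W|\gtrsim K^{-4N^2}|\mathcal P(m)|$, where $\mathcal P\neq0$ is an integer polynomial of degree at most $2N^2$. At distance at least $t\le1$ from the roots of $\mathcal P$, Cramer's rule gives
$$\max_{l<N}|G^{(l)}|\gtrsim t^{2N^2}K^{-4N^2-2N-4d}.$$
Take $t=K^{-d(d+1)-1}$. By \eqref{sub}, $|G|\gtrsim K^{-C_dk^4}$ outside a set of measure $\mathcal O(t)$. We conclude by Borel--Cantelli over dyadic $K$, since each $G$ vanishes only on a null set.
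\end{proof}

\section{Normal form}

We state the normal form in the generality needed in Section \ref{inst}. Besides the modes $z_a$, the phase space may contain finitely many additional modes, and finitely many action-angle pairs $(\I,\vartheta)$. Each $e^{-i\vartheta_l}$ carries a fixed momentum. A \emph{bounded polynomial} is a real-valued combination, with bounded coefficients, of monomials $e^{-in\cdot\vartheta}\I^\alpha z_\jb$ of zero total momentum and bounded degree $|n|_1+|\alpha|+\operatorname{length}\jb$. With respect to $\Nc=\varpi\cdot\I+\sum\om_a|z_a|^2$, such a monomial has the \emph{divisor} $n\cdot\varpi+\Omega(\jb)$. Bounded polynomials are stable under Poisson brackets, because momentum determines the contracted index.

A weight $w>0$ is \emph{moderate} if, for each $A$, $w_a\lesssim w_b$ whenever $\jp a\le A\jp b$. Put $\|z\|_w=\|wz\|_{\ell^2}$. If a bounded polynomial $G$ is at least quadratic in $z$, Young's inequality gives
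\begin{equation}\label{tame}
\|\partial_{\bar z}G\|_w\lesssim\|z\|_w\qquad\text{when }|\I|+\|z\|_{\ell^1}\lesssim1.
\end{equation}

\begin{lemma}\label{NF}
Let $H=\Nc+\gamma\sum_{q=1}^R\mu^qG_q$, where $\gamma>0$ and the $G_q$ are bounded polynomials. There are bounded polynomials $\chi_q,Z_q$ such that, for small $\mu$, the time one flow $\Phi$ of $\chi=\sum\mu^q\chi_q$ satisfies
$$H\circ\Phi=\Nc+\gamma\sum_{q=1}^R\mu^qZ_q+\gamma\mathcal R.$$
All divisors in $Z_q$ have modulus less than $\gamma$, and $X_{\mathcal R}=\mathcal O(\mu^{R+1})$ on any fixed ball of $\ell^2_\sigma$, $\sigma>d/2$. The bounds do not depend on $\Nc$, $\gamma$ or $\mu$. The degrees depend only on $R$ and on the degrees of the $G_q$.
\end{lemma}

\begin{proof}
Dividing by $\gamma$, we may take $\gamma=1$. The coefficient of $\mu^q$ in the Lie series is $\{\Nc,\chi_q\}+\tilde G_q$. Here $\tilde G_q-G_q$ is a sum of iterated brackets of the $G_{q'}$, $\chi_{q'}$ and $\{\Nc,\chi_{q'}\}$ with $q'<q$. Let $Z_q$ be the part of $\tilde G_q$ with divisors of modulus less than $1$, and solve $\{\Nc,\chi_q\}=Z_q-\tilde G_q$ by division. In the formula
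$$H\circ\Phi-\Nc=\int_0^1\{\Nc,\chi\}\circ\Phi^\theta d\theta+(H-\Nc)\circ\Phi$$
only bounded polynomials occur on the right. Taylor's formula in $\mu$ then bounds $X_{\mathcal R}$.
\end{proof}

The last formula also defines $H\circ\Phi$ when $\Nc$ is unbounded. The map $\Phi$ conjugates mild solutions, since in the interaction picture the time derivative of $\chi$ is again a bounded polynomial. An error term in the equation keeps its size under $\Phi$.

We now assume Hypothesis \ref{hyp}. Fix $\beta>0$ and put $K=\eps^{-r/\beta}$. A multi-index is \emph{critical} if it has zero momentum, length between $3$ and $2r+1$, $h(\jb)\le K$ and $|\Omega(\jb)|<\sqrt\eps$. Let $w$ be a weight, moderate uniformly in $\eps$, such that for some fixed $\sigma_0>d/2$ and $B_0$
\begin{equation}\label{w}
\jp a^\sigma+\jp a^{\sigma_0}\min(\jp a,K)^\beta\lesssim w_a\lesssim\eps^{-B_0}\jp a^\sigma.
\end{equation}
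A real sequence $\varphi$ is \emph{admissible} if $|\varphi|\le w^2$ and, for all critical $\jb$,
$$\Big|\sum\delta_i\varphi_{a_i}\Big|\lesssim\eps^rw_{a_1}w_{a_2}.$$

\begin{proposition}\label{cons}
Suppose that $w^2$ is admissible and $\|\xi(0)\|_w\le\eps$, with $\eps$ small. Then the solution exists for $|t|\le\eps^{-r}$, and every admissible $\varphi$ satisfies
$$\Big|\sum\varphi_a\big(|\xi_a(t)|^2-|\xi_a(0)|^2\big)\Big|\lesssim\eps^{5/2}.$$
\end{proposition}

\begin{proof}
Write $\xi=\eps\Phi(z)$, where $\Phi$ is given by Lemma \ref{NF} with $\gamma=\mu=\sqrt\eps$ and $G_q=\mu^{q-1}P_{q+2}$. Then $Z_q$ is homogeneous of degree $q+2$. We argue as long as $\|z\|_w\le3$. By \eqref{tame}, $\|\Phi(z)-z\|_w\lesssim\sqrt\eps$. It is therefore enough to show that $\frac d{dt}\sum\varphi_a|z_a|^2=\mathcal O(\eps^{r+1/2})$, since the case $\varphi=w^2$ then closes the bootstrap.

The remainders contribute $\mathcal O(\eps^{R/2-2B_0})$, which is acceptable for large $R$. The term $Z_q$ contributes at most a constant times
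$$\eps^{(q+1)/2}\sum_{\M(\jb)=0,\ |\Omega(\jb)|<\sqrt\eps}\Big|\sum\delta_i\varphi_{a_i}\Big|\,|z_\jb|.$$
Since $w$ is moderate, we always have $|\sum\delta_i\varphi_{a_i}|\lesssim w_{a_1}w_{a_2}$. With Young's inequality this settles $q\ge2r$. For $q<2r$ we have
$$\Big|\sum\delta_i\varphi_{a_i}\Big|\lesssim\eps^rw_{a_1}w_{a_2}\prod_{i\ge3}\min(\jp{a_i},K)^\beta,$$
because either $\jb$ is critical or the product is at least $K^\beta=\eps^{-r}$. By \eqref{w}, $\sum\min(\jp a,K)^\beta|z_a|\lesssim1$, and Young's inequality concludes.
\end{proof}

\section{Proof of the main Theorem}

We shall choose $L\ge K^2$ with $K^\tau L^\nu\le\eps^{-1/4}$. For small $\eps$, every critical multi-index is then of one of two types:
\begin{itemize}
\item[(a)] it is paired, and all $\jp{a_i}\le L$;
\item[(b)] $\jp{a_2}>L$ and $\delta_1=-\delta_2$.
\end{itemize}
Indeed, if $\jp{a_2}\le L$, then (N1) forces $\jb$ to be paired, so $|a_1|=|a_2|$. If $\jp{a_2}>L>K$ and $\delta_1=\delta_2$, then $\jb$ is unpaired, which contradicts the second bound in (N1).

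\subsection{Proof of (i)}
Take $\beta=12r(\tau+\nu)$, $L=\eps^{-1/(6\nu)}$, $N=\eps^{-r-1}$ and
$$w_a=\min(\jp a,L)^{\sigma_*}\max(1,\jp a/N)^\sigma.$$
This weight is moderate, and $w_a\le\jp a^{\sigma_*}$. Our assumption gives $\sigma_*\ge\sigma+\beta$ and $L^{\sigma_*}\ge N^\sigma\eps^{-r}$. Hence $w_a\ge\jp a^\sigma\min(\jp a,K)^\beta$, and \eqref{w} holds.

We check that $w^2$ is admissible. Type (a) gives zero, because $w$ is radial. For type (b), $|a_1-a_2|\lesssim K$, and $\log w$ is $\sigma/N$-Lipschitz in $\jp a$ beyond $L$. So $|w_{a_1}^2-w_{a_2}^2|\lesssim(K/N)w_{a_1}w_{a_2}$, where $K/N\le\eps^r$. The other indices contribute
\begin{equation}\label{low}
\mathcal O(K^{2\sigma_*}),\qquad\text{and}\qquad K^{2\sigma_*}\le K^{-2\sigma_*}L^{2\sigma_*}\le\eps^rw_{a_1}w_{a_2}.
\end{equation}
Likewise, every radial $\varphi$ supported in $\jp a\le L$ with $|\varphi|\le w^2$ is admissible. Proposition \ref{cons}, with a suitable sign on each sphere, gives the first estimate. The second follows from $\|\xi(t)\|_w\le2\eps$, since $w_a\ge\eps^{-r}\jp a^\sigma$ beyond $L$. \qed

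\subsection{Proof of (ii)}
Put $\theta(a)=a/|a|$ and $D=2d(d+1)+2$.

\begin{lemma}\label{chain}
Let $A\ge100d$. Let $\mathcal S$ consist of at most $A$ pairs $(\Omega,M)$ with $|M|\le A$, and suppose that its velocities satisfy $|1-|v|^2|\ge1/A$. Let $a_0,\dots,a_n\in\Z^d$ satisfy $|a_i|\ge A^D$. Suppose that for each $i<n$ there is $(\Omega,M)\in\mathcal S$ with
$$a_{i+1}-a_i=M,\qquad|\theta(a_i)\cdot M-\Omega|\le A^{-D}.$$
Then $|a_i-a_j|\le|a_j|/A$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $\rho_p=A^{(2d+2)p+1-D}$, so that $\rho_d=1/A$. We prove by induction that $|a_i-a_j|\le\rho_p|a_j|$ when the steps span a space $E$ of dimension $p$. The case $p=0$ is trivial. Let $\pi$ be the orthogonal projection on $E$, and $x_j=\pi\theta(a_j)$.

Take a maximal subchain through $a_j$ whose steps do not span $E$, and add one adjacent step. The resulting subchain spans $E$, and by induction it stays within $2\rho_{p-1}|a_j|$ of $a_j$. It contains $p$ independent steps $(\Omega_l,M_l)$, and they satisfy $|x_j\cdot M_l-\Omega_l|\le5A\rho_{p-1}$. Their Gram determinant is at least $1$, so the vectors of the dual basis have norm at most $A^{p-1}$. Hence $x_j$ lies within $\eta=5dA^d\rho_{p-1}$ of a velocity. As $|x_j|\le1$, it follows that $1-|x_j|^2\ge1/(2A)$.

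There are at most $A^d$ such velocities, and $|x_{j+1}-x_j|\le\eta$. So the polygonal line through the $x_j$ is covered by $A^d$ balls of radius $2\eta$, and its diameter is at most $4A^d\eta$.

Finally, $(1-\pi)a_j$ does not depend on $j$, so neither does $|a_j|^2(1-|x_j|^2)$. This gives $||a_i|/|a_j|-1|\le4A|x_i-x_j|$. Since $a_i-a_j=|a_i|x_i-|a_j|x_j$, we obtain
$$|a_i-a_j|\le20A^{d+1}\eta\,|a_j|\le\rho_p|a_j|.\qedhere$$
\end{proof}

Take $A=K^{\tau'+d+2}$ and $L=A^{D+1}$, and define $K$ by $K^\tau L^\nu=\eps^{-1/4}$. Then $\beta+d\le C_dr(\tau+\nu\tau')\le\sigma$. On $\{\jp a>L\}$, join $a_1$ to $a_2$ for every critical multi-index of type (b). The blocks are the connected components of this graph, together with the spheres in $\{\jp a\le L\}$.

Along an edge from $a$ to $a+M$ we have $\om_{a+M}-\om_a=\theta(a)\cdot M+\mathcal O(K^2/L)$, and $K^2/L+\sqrt\eps=o(A^{-D})$. By (N2) and \eqref{count}, Lemma \ref{chain} applies to every path, with $\mathcal S=\mathcal S_K$. So the blocks have the stated properties.

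Put $w_a=\jp B^\sigma$ for $a\in B$. This weight is moderate and satisfies \eqref{w}. Let $\varphi$ be constant on blocks, with $|\varphi|\le w^2$. Type (a) gives zero. In type (b) the two largest indices cancel, and the others are bounded as in \eqref{low}. So $\varphi$ is admissible, and Proposition \ref{cons} concludes. \qed

\subsection{Proof of Proposition \ref{opt}}
Take $\om_a^2=|a|^2+V_{|a|^2}$, with $V$ as in \eqref{V} and $\mathsf p=1$, except that $V_1=0$. An unpaired divisor is either a nonzero integer or involves a random frequency. So (N1) holds almost surely, as in Section \ref{appl}. Write $\xi_{(n,0,\dots,0)}=e^{-int}y_n$, and take $P=2\operatorname{Re}\sum_{n\ge2}y_1y_n\bar y_{n+1}$, which does not depend on $t$ as a function of $\xi$. For $n\ge2$,
\begin{equation}\label{toy}
i\dot y_n=(\om_{(n,0,\dots,0)}-n)y_n+1_{n\ge3}\,y_1y_{n-1}+\bar y_1y_{n+1}.
\end{equation}
The diagonal coefficient is $\mathcal O(n^{-3})$. The sum $\sum_{n\ge2}|y_n|^2$ is conserved, and it bounds $|\dot y_1|$.

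We may assume $\sigma_*\ge r$. Let $\eps_1=2^{-\sigma_*}\eps$, $n_0=\lceil1/\eps\rceil$ and $\eta=\eps^{\sigma_*+2}$. With a smooth bump function $\chi$ supported where $\sin\theta\le-\frac12$, set
$$g_n(t)=\eta\int_{-\pi}^\pi\chi(\theta)e^{i(n-n_0)\theta-2i\eps_1t\cos\theta}d\theta.$$
The data $y_1=\eps_1$ and $y_n=g_n(0)$, $n\ge2$, have norm at most $\eps$ in $\ell^2_{\sigma_*}$. By non stationary phase, the $\ell^2$ norm of $g(t)$ on $\{n\le(n_0+\eps_1t)/2\}$ is $\mathcal O(\eta(n_0+\eps t)^{-3})$. Since $y_1=\eps_1+\mathcal O(\eta^2t)$, the sequence $g$ solves the Hermitian equation \eqref{toy} up to $\mathcal O(\eta(n_0+\eps t)^{-3}+\eta^3t)$. Up to $T=\eps^{-r}$ this integrates to $o(\eta)$. Hence $\|\xi(T)\|_\sigma\gtrsim\eta(\eps T)^\sigma\gg\eps$. \qed

\section{Proof of the instability Theorem}\label{inst}

We allow a potential \eqref{V}, and assume that
\begin{equation}\label{ind}
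m\notin\Q,\qquad1,\ \om_{(0,0)},\ \om_{(0,1)},\ \om_{(0,2)},\dots\ \text{are linearly independent over }\Q.
\end{equation}
This holds if $V=0$ and $m$ is transcendental. It also holds for almost every $V$ if $m$ is irrational. So the proof covers Theorem \ref{thm-inst} and the second part of Theorem \ref{thm-V}. It is enough to treat $d=2$. We restrict to the invariant space of modes $[j,p]:=(jb,p)$, where the integer $b\in[\eps^{-3},2\eps^{-3}]$ is chosen below. The modes with $j=0$ form the \emph{axis}.

\subsection{Choice of the parameters}
Let $N$ be the multiple of $4$ in $[4s_*,4s_*+4)$, and set
$$\eta=\eps^N,\qquad R=41N,\qquad\sigma=s_0-\tfrac12.$$
In exponents, $C$ denotes absolute constants. We take $s_0\ge4001$ so large that $\eps^{-C}\le\eta^{-1/100}$ for the finitely many $C$ that occur. Other constants may depend on everything except $\eps$. Terms whose vector field is $\mathcal O(\eta^{40})$ in $\ell^2_2$ are set aside until \S\ref{dyn}.

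We shall apply Lemma \ref{NF} three times. Let $D\ge R$ bound the degrees in the first two applications. It depends only on $R$. We fix $k>D$.

\begin{lemma}\label{ring}
Let $\mathsf M(\phi)$ be the matrix of the Hermitian form
$$\sum_{l\le k}g_l|c_l|^2+2\operatorname{Re}\Big(\sum_{l<k}c_l\bar c_{l+1}+e^{-i\phi}c_k\bar c_1\Big).$$
One can choose $g\in\R^k$ and $\phi_*$ so that its eigenvalues $\mathsf E_l$ are simple and, at $\phi_*$:
\begin{itemize}
\item $\mathsf E_1=0$, $\mathsf E_1'\ne0$, and the corresponding eigenvector has $c_1\ne0$;
\item $\mathsf E_2,\dots,\mathsf E_k$ are linearly independent over $\Q$;
\item the matrix $(\mathsf E_l^{(i)})_{1\le i<k,\ l\le k}$ has rank $k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\det(E-\mathsf M)=\Delta(E)-2\cos\phi$ for a polynomial $\Delta$. Choose distinct reals $g_l^0$ such that $\prod(E-g_l^0)$ has distinct critical values. This is arranged by adding a small multiple of $E$ to any polynomial with simple real roots. Take $g=\Theta g^0$ with $\Theta$ large. Then the eigenvalues are simple, the eigenvectors are close to the canonical basis, and $\Delta$ has $k-1$ distinct critical values.

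The monodromy group of the equation $\Delta(E)=y$ is transitive and generated by transpositions, so it is the full symmetric group. Applying transpositions, we see that $\sum a_l\mathsf E_l$ is constant only if all the $a_l$ are equal. So the analytic functions $\mathsf E_1',\dots,\mathsf E_{k-1}'$ are linearly independent, and their Wronskian is not identically zero. The functions $\mathsf E_l-\mathsf E_1$, $l\ge2$, are independent too. Take $\phi_*$ outside a countable set, and subtract $\mathsf E_1(\phi_*)$ from every $g_l$.
\end{proof}

\begin{lemma}\label{mom}
There are even integers $p_1,\dots,p_k$ with the following properties. For $x\in\Z^k\setminus\{0\}$ with $|x|_\infty\le D$, put $S_i=\sum_lx_lp_l^i$. Then $S_1\ne0$ and $S_2\ne0$. Moreover, if one or two pairs of integers $(j,p)$ with $j\ge1$ satisfy
$$\sum1/j=S_0,\qquad\sum p=S_1,\qquad\sum p^2/j=S_2,$$
then each pair is of the form $(1,p_l)$.
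\end{lemma}

\begin{proof}
We use Hilbert's irreducibility theorem: given finitely many non-squares and one nonzero element of $\Q[p_1,\dots,p_k]$, there is an integer point where the former take non-square values and the latter does not vanish. So we may require that $S_1$, $S_2$ and $S_2-S_1^2$ vanish only if they vanish identically, and that $2S_2-S_1^2$ and $4S_2-S_1^2$ are squares only if they are squares of polynomials. By homogeneity we may double the $p_l$.

With one pair, $j=1$ and $S_2=S_1^2$. So $x$ is a basis vector and $p=p_l$.

With two pairs, $j=j'\in\{1,2\}$, and $(p-p')^2=2jS_2-S_1^2$ must be the square of a polynomial. If $j=2$, this polynomial equals $3$ at $(1,\dots,1)$, which is impossible. If $j=1$, the form $S_2$ has rank at most $2$, so $x$ is supported on two indices, with $x_l+x_{l'}=2$. Then $2S_2-S_1^2=x_lx_{l'}(p_l-p_{l'})^2$, so $x\ge0$. Hence $p$ and $p'$ are among the $p_l$.
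\end{proof}

Set $2e_0=p_1$ and $2e_l=p_{l+1}-p_l$ for $1\le l\le k$, with $p_{k+1}=p_1$. The $|e_l|$ are distinct and nonzero. The modes $[0,\pm e_l]$ are called \emph{tangential}, and the others are denoted by $z$. The modes $[1,p_l]$ form the \emph{ring}.

\subsection{First normal form: the standing waves}
Apply Lemma \ref{NF} to $\xi/\eps$, to order $R$, with $\mu=\eps$ and a small constant $\gamma$. In the original scale the result has bounded coefficients. More precisely, they are $\mathcal O(\prod\om_{a_i}^{-1/2})$, because this bound holds in \eqref{P} and is preserved by brackets. Since $P_3=0$, the terms of degree $4$ and $5$ are the retained parts of $P_4$ and $P_5$.

For $\gamma$ small, a retained monomial on the axis with at most two factors $z$ is paired. For bounded indices this follows from \eqref{ind}. Two large indices must have opposite signs $\delta$, and then $\om_{[0,p]}-\om_{[0,p']}=|p|-|p'|+\mathcal O(1/|p|)$, so \eqref{ind} applies again. Consequently no term is linear in $z$. On the axis, the terms quadratic in $z$ are diagonal or have at least four tangential factors.

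Write the tangential modes as $\xi_{[0,e]}=\sqrt{I_e}\,e^{-i\vartheta_e}$, and set
$$\theta_l=\vartheta_{e_l}-\vartheta_{-e_l},\qquad\psi_l=\theta_0+\dots+\theta_{l-1},\qquad\phi=\theta_1+\dots+\theta_k.$$
The factor $e^{-i\psi_l}$ carries the momentum $[0,p_l]$, and $e^{-i\phi}$ carries none. A paired angular factor has the form $e^{-i(x\cdot\psi+n\phi)}$. In a term without $z$, zero momentum gives $x=0$ by Lemma \ref{mom}, and then $n=0$ because $k>D$. So the part without $z$ depends on $I$ only. With $f_3=f'''(0)$ and $\om_e=\om_{[0,e]}$, it equals
\begin{equation}\label{twist}
\mathsf h(I)=\sum\om_eI_e+\frac{f_3}8\Big(\sum\frac{I_e}{\om_e}\Big)^2-\frac{f_3}{16}\sum\frac{I_e^2}{\om_e^2}+\mathcal O(|I|^3).
\end{equation}

Let $\lambda=f_3\eps^2/(4b)$, which is of size $\eps^5$. Take $I^0_{\pm e_l}=\om_{e_l}\eps^2\pm\iota_l$ and $\varpi=\nabla\mathsf h(I^0)$. The frequency of $\theta_l$ is $\varpi(\theta_l)=-f_3\iota_l/(4\om_{e_l}^2)+\mathcal O(\eps^4)$. By the inverse function theorem there is $\iota=\mathcal O(\eps^3)$ such that
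\begin{equation}\label{tune}
\varpi(\phi)=0,\qquad\varpi(\psi_l)=\om_{[1,p_l]}-b+(2k+2-g_l)\lambda=\frac{p_l^2+m}{2b}+\mathcal O(\eps^5).
\end{equation}

\subsection{Second normal form: the ring and the ladder}
Put $I=I^0+\I$ and expand in $\I$ to degree $R$. The \emph{order} of $e^{-in\cdot\vartheta}\I^\alpha z_\jb$ is $2|\alpha|+\operatorname{length}\jb$. A bracket of orders $g$ and $g'$ has order $g+g'-2$.

Let $\Nc$ be the sum of $\varpi\cdot\I$, of $\sum\om_a|z_a|^2$, and of the diagonal terms of order $2$ on the axis, which are $\mathcal O(\eps^2)$. The other terms of order $2$ are $\mathcal O(\eps^4)$ on the axis and $\mathcal O(\eps^2/b)$ off it. Rescale $z$ by $\eps^{10}$ and $\I$ by $\eps^{20}$. The terms of higher order become $\mathcal O(\eps^4)$. So Lemma \ref{NF} applies with $\gamma=\eps^{7/2}$ and $\mu=\eps^{1/2}$, and we perform $2R$ steps. The generators are at least quadratic in $z$, so $\mathsf h$ is unchanged. In the original scale, the coefficients of order $g\ge3$ are $\mathcal O(\eps^{-10(g-2)})$.

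Now set $z_{[1,p_l]}=e^{-i\psi_l}c_l$, and shift the action of $\psi_l$ by $|c_l|^2$ to make this change symplectic. By \eqref{tune}, $c_l$ has momentum $[1,0]$ and frequency $b+\mathcal O(\eps^5)$. We denote the remaining modes $z$ by $y$. The modes $y_j=y_{[j,0]}$ with $j\ge\eps^{-1/8}$ form the \em{ladder}\em.

\begin{lemma}\label{class}
For a suitable $b$, the retained monomials of degree at most $2$ in $y$ have the following properties.
\begin{itemize}
\item[(1)] Their $y$ part is $1$ or of the form $y_a\bar y_{a'}$.
\item[(2)] If one of $a,a'$ is on the ladder, so is the other.
\item[(3)] Those without $y$, and those on the ladder, depend on the angles only through $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
The angular factor has bounded momentum. Its frequency is $\Omega+\mathcal O(\eps^2)$, where $\Omega$ lies in a fixed finite set of integer combinations of the $\om_e$. If $\Omega=0$, then by \eqref{ind} the factor is $e^{-i(x\cdot\psi+n\phi)}$ with $|x|_\infty\le D$. Its momentum is then $[0,S_1]$, and its frequency is $(S_0m+S_2)/(2b)+\mathcal O(\eps^5)$. For $x\ne0$ this is much larger than $\gamma$, since $m\notin\Q$ and $S_2\ne0$. This proves (3) for the terms without $y$.

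Consider $y_{[j,0]}\bar y_{[j',p']}$ with $j\ge\eps^{-1/8}$. Then $j-j'$ and $p'$ are bounded, so the factors $c$ and $y$ contribute $o(1/b)$ to the divisor. Hence $\Omega=0$, $x=0$ and $p'=0$. The divisor is now $\frac m{2b}(\frac1j-\frac1{j'})+\mathcal O(\eps^5)$, which forces $j'=j$ if $j\le2\eps^{-1/8}$. This proves (2) and (3).

Up to conjugation, it remains to exclude a $y$ part made of one or two factors $\bar y_{[j,p]}$. By conservation of momentum, these would satisfy
$$\sum(\om_{[j,p]}-jb)=\Omega+\mathcal O(\eps^2).$$
Each term of the sum is positive, so $0\le j\le D$. If some $j$ vanishes, all the $p$ are bounded. In the limit we get a relation that involves a non tangential frequency of the axis, which contradicts \eqref{ind}. So all $j\ge1$.

If $\Omega=0$, the sum is $\mathcal O(1/b)$, the $p$ are bounded, and $\sum(p^2+m)/j=S_0m+S_2$. Since $m\notin\Q$, Lemma \ref{mom} shows that these modes belong to the ring, a contradiction.

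If $\Omega\ne0$, there are two modes, $p+p'$ is bounded, and $|p|\lesssim\sqrt b$. Expanding the frequencies gives
$$(j'p-jp')^2=2jj'(j+j')\Omega\,b+\mathcal O(\eps^2b).$$
So $\sqrt{2jj'(j+j')\Omega b}$ is within $\mathcal O(\sqrt\eps)$ of an integer. There are finitely many triples $(j,j',\Omega)$, so this happens for a proportion $o(1)$ of the integers $b\in[\eps^{-3},2\eps^{-3}]$. We choose any other $b$.
\end{proof}

We need three facts about the coefficients. Terms of order $2$ preserve $|j|$. So, for monomials of order $2$ or $3$ with all their $z$ off the axis, a bracket with a term of order $2$ together with a division gains a factor $\eps^2/(b\gamma)\lesssim\eps^{3/2}$.

\step{The ring}
The leading terms come from $P_4$. They are a shift $(2k+2)\lambda$ of each frequency, and the couplings $\lambda e^{-i\theta_l}z_{[1,p_l]}\bar z_{[1,p_{l+1}]}$. By \eqref{tune}, the part of order $2$ in $c$ has the matrix
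\begin{equation}\label{ringH}
b+\lambda\big(\mathsf M(\phi)+o(1)\big),
\end{equation}
where the error is a trigonometric polynomial of bounded degree.

\step{The coupling to the ladder}
The term $c_ly_j\bar y_{j+1}$ gets no contribution from $P_4$. It gets one from $P_5$ only if $l=1$, through the factor $\xi_{[0,-e_0]}\bar\xi_{[0,e_0]}$. So its coefficient is
\begin{equation}\label{coupl}
2^{-5/2}\eps^2b^{-3/2}j^{-1}\big(f''''(0)1_{l=1}+o(1)\big),
\end{equation}
uniformly in $j$ and $\phi$.

\step{The frequencies of the ladder}
Let $jb+d_j$ be the coefficient of $|y_j|^2$. It does not depend on $\phi$, because $k>D$. We claim that, uniformly for $j\ge\eps^{-2}$,
\begin{equation}\label{conv}
d_{j+1}-d_j=-\frac{m+o(1)}{2bj^2},\qquad d_{j+1}-2d_j+d_{j-1}=\frac{m+o(1)}{bj^3}.
\end{equation}
Call a sequence \emph{regular} if it equals $u+u'/j+\mathcal O(j^{-2})$, with bounds uniform in $\eps$. Products of regular sequences are regular, and so are inverses when $|u|\gtrsim1$.

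In the first normal form, consider monomials with two indices $[\pm j,p]$, $[\pm j,p']$ and all others on the axis, the second coordinates being bounded. They arise only from brackets of monomials of this kind or on the axis. Their divisors are either $\pm2jb$ times a regular sequence with $u=1$, or $\Omega\pm(p^2-p'^2)/(2jb)+\mathcal O(j^{-3})$ with $\Omega$ in a finite set. If the constant $\gamma$ of that step is small, they are retained exactly in the second case with $\Omega=0$. By induction, their coefficients are $(jb)^{-1}$ times regular sequences.

In the second normal form, the corresponding terms of order $2$ are retained exactly when $x=0$. Otherwise $b$ times the divisor is regular, with $|u|\gtrsim1$. Hence $d_j=\om_{[j,0]}-jb+\eps^2(jb)^{-1}u_j$ with $(u_j)$ regular, which proves \eqref{conv}.

\subsection{Third normal form: one slow degree of freedom}
Use $\psi_1,\dots,\psi_k$, $\phi$ and the $\vartheta_{-e_l}$ as angles, and let $\mathsf J$ be the action conjugate to $\phi$. Put $j_*=\lceil\eta^{-1/100}\rceil$. We define $H_*$ by keeping the terms of degree at most $2$ in $y$, and by setting to zero all actions except $\mathsf J$ and all modes $y$ except the ladder modes with $j\le2j_*$. By Lemma \ref{class}, $H_*$ depends on $(\mathsf J,\phi,c,y)$ only. By \eqref{twist} and \eqref{tune}, its part without $c$ and $y$ is $\frac A2\mathsf J^2+\mathcal O(\mathsf J^3)$, where
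$$A=-\frac{f_3}4\sum_{l=1}^k\om_{e_l}^{-2}+o(1)\ne0.$$

We diagonalize \eqref{ringH} by a unitary matrix that depends smoothly on $\phi$, shifting $\mathsf J$ by a quadratic form in $c$. We keep the names $c$ and $\mathsf J$. The eigenvalues are $b+E_l(\phi)$, where $E_l=\lambda(\mathsf E_l+o(1))$ with all derivatives. Moving $\phi_*$ by $o(1)$, we may assume $E_1(\phi_*)=0$. Write $\phi=\phi_*+\eps^4q$ with $|q|\le1$, and expand in $q$ to degree $R$.

Rescale $(c,y)$ by $\eps^{40}$ and $\mathsf J$ by $\eps^{76}$, and view $(q,\mathsf J)$ as one mode with zero frequency and momentum. Take $\Nc$ with the frequencies $b+E_l(\phi_*)$ and $jb+d_j$. The rest of $H_*$ is $\mathcal O(\eps^9)$. We apply Lemma \ref{NF} with $\gamma=\eps^8$ and $\mu=\eps$. The transformation preserves $\sum|y_j|^2$. The terms of order $2$ are diagonal, so they are unchanged, and so are the retained terms of order $3$.

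If $n_l$ is the net power of $c_l$ in a monomial, its divisor is $\sum n_lE_l(\phi_*)$, plus $d_j-d_{j'}$ if it contains $y_j\bar y_{j'}$. When $\max(j,j')\ge\eps^{-2}$, this last term is $\mathcal O(\eps^7)=o(\lambda)$. So, by Lemma \ref{ring}, $n_2=\dots=n_k=0$ in these retained monomials and in those without $y$. By momentum, $n_1=j'-j$ in the first case and $n_1=0$ in the second. Moreover, no retained monomial has $j<\eps^{-2}\le j'$, since its divisor would be of size $\eps^7\gg\gamma$ by \eqref{conv}.

Thus the part without $y$ is a function $H_0(\mathsf J,q,\rho)$ of $\rho_l=|c_l|^2$. It has the form
$$H_0=\sum(b+E_l)\rho_l+\frac A2\mathsf J^2+\text{other terms of degree }n\ge2\text{ in }(\mathsf J,\rho),$$
where the coefficients of degree $n$ are polynomials in $q$ of size $\mathcal O(\eps^{-Cn})$.

\step{Cancellation of the force}
For $|\rho|\lesssim\eta^2$, $H_0$ has a nondegenerate critical point $\mathsf J_c(q,\rho)=\mathcal O(\eps^{-C}\eta^2)$ in $\mathsf J$. The critical value is
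$$W(q,\rho)=\sum(b+E_l)\rho_l+\mathcal O(\eps^{-C}\eta^4),$$
and this holds with all derivatives in $q$ and $\rho/\eta^2$. For $1\le i\le N/4$, we divide the equation $\partial_q^iW(0,\rho)=0$ by $\lambda\eps^{4i}\eta^2$. It becomes
$$\sum_l\mathsf E_l^{(i)}(\phi_*)\,\rho_l/\eta^2=o(1).$$
By Lemma \ref{ring}, the left-hand sides define a surjective linear map of $\rho/\eta^2$. It vanishes at $(1,\dots,1)$, because the trace of $\mathsf M$ is constant. So there is a solution $\rho^0$ with $\rho_l^0=\eta^2(1+o(1))$. By Taylor's formula,
\begin{equation}\label{flat}
|W(q,\rho^0)-W(0,\rho^0)|\lesssim\eta^{13}\qquad\text{for }|q|\le\eps^{52}.
\end{equation}

\subsection{The unstable solution}\label{dyn}
Let $j_1=\lceil\eps^{-30}\rceil$ and $j_2=j_*$. Since $\mathsf E_1'(\phi_*)\ne0$, we can define $q_1$ and $q_2$ near $0$ by
$$E_1(\phi_*+\eps^4q_i)=\tfrac12(d_{j_i+1}-d_{j_i-1}).$$
By \eqref{conv}, $|q_1|\lesssim\eps^{54}$, and $q_2$ lies between $q_1$ and $0$. In the final variables we take the data
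$$q=q_1,\quad c_l=\sqrt{\rho_l^0},\quad\mathsf J=\mathsf J_c(q_1,\rho^0)\pm\eta^4,\quad y_{j_1}=\eta^{20},$$
all other variables being zero. We choose the sign so that $v=\pm A\eps^{-4}\eta^4$ has the sign of $q_2-q_1$. By \eqref{tame}, the original data are smooth, and
$$\|\ub(0)\|_{s_*}\lesssim\eps+\eta b^{s_*}+\eta^{20}(j_1b)^{s_*}\lesssim\eps.$$
We have $4N<17s_*$. After replacing $\eps$ by a constant multiple, it is therefore enough to reach a contradiction from the assumption that $\|\ub(t)\|_{s_0}<1$ for $0\le t\le\eta^{-4}$. Under this assumption the solution exists on that interval.

We argue as long as $|q|\le\eps^{52}$, $|c|\le2\sqrt k\,\eta$, $\|y\|_0\le2\eta^{20}$, and the actions are at most $\eta^{1.9}$. We improve these bounds below, up to the time when $q$ reaches $q_2$.

\step{Control of the errors}
By \eqref{tame}, $\|y\|_\sigma\lesssim1$ both before and after the third normal form. Hence
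\begin{equation}\label{tail}
\sum_{j\ge j_*}|y_j|^2\lesssim\eta^{80}.
\end{equation}
By interpolation, $\eps^{-C}\|y\|_2^2\le\eta^{39}$. Lemma \ref{class} then shows that, in the second normal form, $\|y\|_0$ and the actions other than $\mathsf J$ vary at a rate $\mathcal O(\eta^{39})$. So they change by $\mathcal O(\eta^{35})$. Together with \eqref{tail}, this shows that the variables of $H_*$ obey its Hamilton equations up to $\mathcal O(\eta^{34})$. After the third normal form, $(\mathsf J,q,c)$ therefore obey the equations of $H_0$ up to $\mathcal O(\eta^{33})$. The ladder obeys its linear equation with the same error.

\step{Control of the drift}
The quantities $\rho$ and $H_0$ are constant up to $\mathcal O(\eta^{28})$. We have
$$H_0-W=\frac A2(\mathsf J-\mathsf J_c)^2\big(1+\mathcal O(\eta^{1.8})\big).$$
By \eqref{flat} and continuity,
\begin{equation}\label{drift}
\mathsf J-\mathsf J_c=\pm\eta^4\big(1+\mathcal O(\eta^{1.8})\big),\qquad\dot q=v\big(1+\mathcal O(\eta^{1.8})\big).
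\end{equation}
This closes the bootstrap, and $q$ reaches $q_2$ at a time $T\le\eta^{-4}$.

\step{The climb}
Write $c_1=\sqrt{\rho_1}e^{-i\zeta}$ and $y_j=\eta^{20}e^{-ij\zeta}w_j$, for $\eps^{-2}\le j\le2j_*$. Here $\dot\zeta=\partial_{\rho_1}H_0+\mathcal O(\eta^{32})$. In the equation for $w$, replace $\rho$ by $\rho^0$ and $\mathsf J$ by $\mathsf J_c(q,\rho^0)\pm\eta^4$. By \eqref{drift}, we get, in $\ell^2$,
$$i\dot w=\Lc(q)w+\mathcal O(\eta^5).$$
The matrix $\Lc$ is Hermitian, $\|\Lc'\|+\|\Lc''\|\lesssim j_*$, and
$$\Lc=\operatorname{diag}(d_j-jE_1)+\mathcal B+\mathcal O(\eta^{1.9}).$$
The matrix $\mathcal B$ couples nearest neighbours only. By \eqref{coupl} and Lemma \ref{ring}, these entries have modulus between $\eta^{1.05}$ and $\eta$.

By \eqref{conv}, the diagonal has second differences at least $\Delta=\eta^{1/20}$. So its two smallest entries are adjacent, and all others exceed the minimum by at least $\Delta/2$. We deduce that the lowest eigenvalue $e$ of $\Lc$ is isolated by a gap $\gtrsim\eta^{1.05}$. This is clear if those two entries differ by more than $\Delta/4$. Otherwise the Schur complement on the two sites changes their $2\times2$ block by $\mathcal O(\eta^2/\Delta)$, which is much smaller than its off-diagonal entry.

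Let $\mathsf P(q)$ be the spectral projector of $e$, and $G=(1-\mathsf P)(\Lc-e)^{-1}$. Following Kato \cite{Kato}, put $Y=-i(G\mathsf P'\mathsf P-\mathsf P\mathsf P'G)$. Then
$$i[\Lc,Y]=\mathsf P',\qquad\|\mathsf P'\|\lesssim\eta^{-1.1},\qquad\|Y\|+\|Y'\|\lesssim\eta^{-3.2}.$$
It follows that
$$\frac d{dt}\langle(\mathsf P-vY)w,w\rangle=\big\langle\big((\dot q-v)\mathsf P'-v\dot qY'\big)w,w\big\rangle+\mathcal O(\eta^5).$$
By \eqref{drift} and $|v|\le\eta^{3.9}$, the quantity $\|\mathsf Pw\|^2$ changes by $o(1)$ on $[0,T]$.

At $q=q_i$ the diagonal is minimal at $j_i$, and all its other entries are larger by at least $\Delta/2$. So $\mathsf P(q_i)$ is within $o(1)$ of the projector on the site $j_i$. Since $w(0)$ is concentrated at $j_1$, we obtain $|w_{j_*}(T)|=1+o(1)$. Thus $|y_{j_*}(T)|\ge\eta^{20}/2$, which contradicts \eqref{tail}. \qed

\end{document}
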